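\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[parfill]{parskip}
\newcommand{\br}{\mathbf r}\newcommand{\bs}{\mathbf s}\newcommand{\bq}{\mathbf q}
\newcommand{\bk}{\mathbf k}\newcommand{\by}{\mathbf y}\newcommand{\bx}{\mathbf x}
\newcommand{\bR}{\mathbf R}\newcommand{\E}{\mathbb E}\newcommand{\DD}{\mathcal D}
\newcommand{\Ie}{I_{\rm e}}\newcommand{\re}{\operatorname{Re}}

\title{Differential Dynamic Microscopy can be made exact for Differential Interference Contrast images despite anisotropic motion and nonlinear contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Differential Interference Contrast (DIC) microscopy reveals motion inside unstained cells such as oocytes, and Differential Dynamic Microscopy (DDM) converts the resulting movies into an intermediate scattering function (ISF). The existing justification of this procedure assumes that the image is linear in the particle density. Here, we treat the full nonlinear DIC response for randomly placed, independently moving particles. We show that three movies of a phase object, recorded one after another at different phase offsets, give the ISF through a closed formula. The formula needs no calibration and is exact for any displacement law, shear, density and phase strength. Two movies suffice for symmetric particles, and five when absorption and coherent diffraction are included in the Rytov approximation. We also determine when the usual single-movie analysis is exact. For Brownian motion in any microscope, this happens only if image formation is linear. For linear DIC, it happens for every shear direction only if the real part of the ISF is isotropic. In particular, a previously reported invariance for advection-diffusion does not hold: even for vanishing shear, the speed inferred from the initial decay ranges from 29\% too low to 22\% too high.
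\end{abstract}

\section{Introduction}

Many biological assays rest on measuring motion that is too crowded for individual objects to be tracked. Examples are the swimming of bacteria \cite{Wilson} and the cytoplasmic streaming of oocytes \cite{Drechsler}. Differential Dynamic Microscopy (DDM) meets this need by estimating the intermediate scattering function (ISF) from the power spectra of image differences \cite{Cerbino}.

The theory of DDM rests on linear, space-invariant image formation, under which the optics only rescale each Fourier mode \cite{Giavazzi,Lattuada}. Anisotropic motion can then be studied by analysing directions in Fourier space separately \cite{Reufer,Richards}. Less is known about nonlinear images. In turbid bright field samples, multiple scattering adds a fast decay, which has been measured and modelled \cite{Nixon}, but we know of no exact way to remove such contributions from DDM data.

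Differential Interference Contrast (DIC) microscopy is both directional and nonlinear, since its intensity is a sinusoidal function of the phase difference across a short vector, the shear. Ostler et al.\ \cite{Ostler} modelled a DIC image as the difference of two shifted phase images, which is the linearisation of this response. They showed that the azimuthally averaged DDM output is only rescaled when the motion is isotropic, and argued that the same is true of advection-diffusion when the shear is small. They left open the cases of larger shear, of general anisotropic motion and of other forms of microscopy.

This work removes the restrictions to isotropic motion, small shear and linear contrast together. Our main result is Equation \eqref{eq:main}, which expresses the ISF exactly through the means and covariances of a few DIC movies. It combines two classical ideas. One is phase stepping \cite{Bruning}, which has been used in DIC to reconstruct a phase image from several frames of the same scene \cite{King}. The other is that a logarithm linearises correlations generated by independent scatterers, as in multiple small-angle scattering \cite{Schelten} and the Boolean model of stochastic geometry \cite{Matheron}. The new step is to phase-step the space-time covariance rather than the image. One harmonic of this covariance turns out to be a pure exponential, so the movies need not be simultaneous and no image needs to be unwrapped.

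We describe the optical and sample models in Section \ref{sec:dic}, and derive the DDM tensor of a general microscope in Section \ref{sec:ddm}. In Section \ref{sec:iso} we show that, for Brownian motion, the standard analysis is exact if and only if the microscope is linear. In Section \ref{sec:aniso} we show that isotropy is necessary as well as sufficient for the invariance found in \cite{Ostler}, and correct the advection-diffusion result given there. We prove the main result in Section \ref{sec:exact}.

\section{DIC Microscopy}\label{sec:dic}

\subsection{DIC Principle}

Let $E(\br,t)$ be the complex field that would reach the camera without the DIC prisms, normalised to $1$ for an empty sample, and write $E_\pm=E(\br\pm\bs/2,t)$ for a shear $\bs\neq0$. With excitation intensity $\Ie$ and phase offset $\psi$, the DIC image is
\begin{equation}\label{eq:dic}
I_\psi=\frac{\Ie}{4}\left|E_+-e^{i\psi}E_-\right|^2=\frac{\Ie}{2}\left[W-\re\left(e^{-i\psi}Z\right)\right],
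\qquad Z=E_+E_-^*,\quad W=\frac{|E_+|^2+|E_-|^2}{2}.
\end{equation}
We assume that particles at positions $\br_j(t)$ act multiplicatively on the field,
\[
E(\br,t)=\prod_jE_1(\br-\br_j(t)),
\]
where $E_1-1$ is continuous, integrable and tends to zero at infinity. This form is exact for a thin specimen in the projection approximation. It is also the form of the first Rytov approximation \cite{Devaney}, which allows for absorption, defocus and diffraction under coherent illumination. It follows that
\begin{equation}\label{eq:Z}
Z(\br,t)=\prod_j\left[1+u(\br-\br_j(t))\right],\qquad u(\br)=E_1(\br+\bs/2)E_1^*(\br-\bs/2)-1.
\end{equation}

By a \emph{phase object} we mean the case $E_1=e^{i\phi}$, where $\phi$ is real, continuous, compactly supported and not identically zero. Then $W=1$ and
\[
u=e^{ih}-1,\qquad h(\br)=\phi(\br+\bs/2)-\phi(\br-\bs/2).
\]
The function $h$ is not identically zero, because $\phi$ cannot be periodic. Equation \eqref{eq:dic} becomes the familiar response
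\begin{equation}\label{eq:cos}
I_\psi=\frac{\Ie}{2}\left[1-\cos(\psi-\delta)\right],\qquad \delta(\br,t)=\sum_jh(\br-\br_j(t)).
\end{equation}
The DDM analysis in \cite{Ostler} keeps only the term of first order in $\delta$. We call this the \emph{linear model}.

\subsection{Samples}

The positions $\br_j(t)$ form a Poisson process of density $\rho>0$ in the plane. Over a time lag $\tau$, the particles undergo independent, identically distributed displacements $\bR_j$, which are independent of the positions. The ISF is
\[
f(\bq,\tau)=\E\,e^{-i\bq\cdot\bR}.
\]
We place no restriction on the law of $\bR$, so the motion may be anisotropic, non-Gaussian or non-Markovian. By the marking theorem \cite{Kingman}, the pairs $(\br_j(t),\bR_j)$ form a Poisson process, and so do the displaced positions, again with density $\rho$.

For a Poisson process $\{x_j\}$ with intensity measure $\eta$ and an integrable complex function $\chi$, we will use the generating functional
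\begin{equation}\label{eq:pgf}
\E\prod_j\left[1+\chi(x_j)\right]=\exp\int\chi\,d\eta .
\end{equation}
This follows by expanding the product, since the sum over $n$-element subsets has mean $(\int\chi\,d\eta)^n/n!$. In particular, $Z$ and $W$ have finite second moments, and
\[
m:=\E Z=\exp\left(\rho\int u\,d^2\br\right)\neq0.
\]
We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the usual integral norms, and set $\Lambda=\rho\|u\|_2^2$. This number measures the strength of particle overlap. For a phase object $|u|^2=-2\re u$, so $|m|^2=e^{-\Lambda}$.

\section{Differential Dynamic Microscopy (DDM) applied to DIC images}\label{sec:ddm}

\subsection{The DDM algorithm}

We denote Fourier transforms by $\tilde g(\bq)=\int g(\br)e^{-i\bq\cdot\br}d^2\br$. Let $\mu$ be the mean intensity of a movie, and define its covariance $C$ and spectrum $S$ by
\[
C(\br,\tau)=\operatorname{Cov}\big(I(\br_0+\br,t+\tau),\,I(\br_0,t)\big)=\frac1{(2\pi)^2}\int S(\bq,\tau)e^{i\bq\cdot\br}d^2\bq .
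\]
DDM averages the power spectrum of $I(\cdot,t+\tau)-I(\cdot,t)$. Per unit area of a large field of view, this gives the DDM tensor
\[
\DD(\bq,\tau)=2\left[S(\bq,0)-\re S(\bq,\tau)\right],
\]
apart from a camera noise term that does not depend on $\tau$. Its azimuthal average $\langle\cdot\rangle_\theta$ over $|\bq|=q$ is the DDM matrix,
\[
\DD(q,\tau)=A(q)\left[1-f_I(q,\tau)\right],\qquad A(q)=2\langle S(\bq,0)\rangle_\theta,\qquad
f_I(q,\tau)=\frac{\langle\re S(\bq,\tau)\rangle_\theta}{\langle S(\bq,0)\rangle_\theta}.
\]
We say that \emph{fitting invariance} holds when the measured function $f_I$ equals $\langle\re f\rangle_\theta$.

\subsection*{Nonlinear contrast couples wavevectors in the DDM tensor}

Consider first an arbitrary space-invariant microscope, for which $I(\br,t)=\Phi(\{\br-\br_j(t)\})$ for some real function $\Phi$ of the particle configuration with finite variance. This includes partially coherent illumination, dark field, and the halo of phase contrast.

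We use two results of Last and Penrose \cite[Theorems 1.1 and 1.3]{LP}. For a square-integrable function $F$ of a Poisson process with $\sigma$-finite intensity $\eta$, let $T_nF(x_1,\dots,x_n)$ be the expectation of the $n$-fold difference of $F$ obtained by adding the points $x_1,\dots,x_n$. First,
\begin{equation}\label{eq:fock}
\operatorname{Cov}(F,G)=\sum_{n\ge1}\frac1{n!}\int T_nF\;T_nG\;d\eta^{n}.
\end{equation}
Second, $F$ is the sum of its mean and the multiple Wiener--It\^o integrals of the kernels $T_nF/n!$. Write $g_n=T_n\Phi$. By the second result, the image is a constant plus a compensated sum of single-particle images exactly when $g_n=0$ for all $n\ge2$. We call such a microscope \emph{linear}.

Apply Equation \eqref{eq:fock} to the process of pairs $(\br_j(t),\bR_j)$. At added points $(\bx_i,\bR_i)$, the kernel of $I(0,t)$ is $g_n$ evaluated at the $-\bx_i$, and that of $I(\br,t+\tau)$ is $g_n$ evaluated at the $\br-\bx_i-\bR_i$. Putting $\by_i=-\bx_i$ gives
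\[
C(\br,\tau)=\sum_{n\ge1}\frac{\rho^n}{n!}\,\E\int g_n(\by_1+\br-\bR_1,\dots,\by_n+\br-\bR_n)\,g_n(\by_1,\dots,\by_n)\,d^{2n}\by .
\]
By Plancherel's theorem and the independence of the $\bR_i$, we obtain $S=\sum_{n\geq1}S_n$, where
\begin{equation}\label{eq:Sn}
S_n(\bq,\tau)=\frac{\rho^n}{n!}\int_{\bk_1+\dots+\bk_n=\bq}|\tilde g_n(\bk_1,\dots,\bk_n)|^2\prod_{i=1}^nf(\bk_i,\tau)\prod_{i=1}^{n-1}\frac{d^2\bk_i}{(2\pi)^2}.
\end{equation}
The series converges absolutely for almost every $\bq$, because $\Phi$ has finite variance. Such expansions are familiar in the probability theory of independent particles \cite{Surgailis}. The term $S_1=\rho|\tilde g_1(\bq)|^2f(\bq,\tau)$ is the usual linear theory, and every other term mixes the ISF at different wavevectors.

\subsection*{DIC images of a phase object}

Adding a point $\by$ to the product \eqref{eq:Z} changes $Z$ by $u(\by)Z$. For a phase object, with $c=me^{-i\psi}$ and $p=u^*$, we therefore have
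\begin{equation}\label{eq:gn}
g_n=-\frac{\Ie}{2}\re\Big(c\prod_{i}u(\by_i)\Big),\qquad
\tilde g_n=-\frac{\Ie}{4}\Big(c\prod_i\tilde u(\bk_i)+c^*\prod_i\tilde p(\bk_i)\Big).
\end{equation}
Each $S_n$ is now a finite sum of convolutions of bounded, continuous, integrable functions, so it is continuous in $\bq$. Using $|a+b|^2\le2|a|^2+2|b|^2$, bounding one factor in each product by $\|u\|_1^2$ and integrating the others gives
\[
|S_n(\bq,\tau)|\le\frac{\Ie^2}{4}\,e^{-\Lambda}\rho\|u\|_1^2\,\frac{\Lambda^{n-1}}{n!}.
\]
Thus the series converges uniformly and $S$ is continuous in $\bq$. Since $\sum_{n\ge2}\Lambda^{n-1}/n!\le\Lambda e^\Lambda/2$ and $|u|\le|h|$, for every type of motion
\begin{equation}\label{eq:weak}
0\le\DD(\bq,\tau)-2\rho|\tilde g_1(\bq)|^2\left[1-\re f(\bq,\tau)\right]\le\tfrac12\Ie^2\rho^2\|h\|_1^2\|h\|_2^2 .
\end{equation}
The correction is of second order in the density and fourth order in the phase. This supports the use of linear theory for dilute, weakly refracting colloids such as those imaged in \cite{Ostler}, at wavevectors where the linear signal exceeds the bound.

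\section{Fitting invariance for isotropic ISF requires linear contrast}\label{sec:iso}

We now take Brownian motion, $f(\bk,\tau)=e^{-D|\bk|^2\tau}$ with $D>0$, and an arbitrary microscope. Equation \eqref{eq:Sn} gives
\begin{equation}\label{eq:nu}
\DD(q,\tau)=2\int\left(1-e^{-\gamma\tau}\right)\nu_q(d\gamma),
\end{equation}
where $\nu_q$ is the distribution of the rate $\gamma=D\sum_i|\bk_i|^2$ under the non-negative weights in \eqref{eq:Sn}, summed over $n$ and averaged over $\theta$. The term $n=1$ contributes a point mass at $Dq^2$. For $n\ge2$, the rate is a non-constant polynomial in $\bk_1,\dots,\bk_{n-1}$, whose level sets have zero volume. These terms therefore contribute no point masses.

Suppose that $\DD(q,\tau)=A'(1-e^{-\Gamma\tau})+B$ on some interval of lags, for constants $A'$, $B$ and $\Gamma>0$. Differentiating, and continuing analytically to all $\tau>0$, gives
\[
2\int\gamma e^{-\gamma\tau}\nu_q(d\gamma)=A'\Gamma e^{-\Gamma\tau}.
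\]
By uniqueness of the Laplace transform, the part of $\nu_q$ without point masses vanishes, so $\langle S_n(\bq,0)\rangle_\theta=0$ for all $n\ge2$. If this holds for almost every $q$, then $g_n=0$ for all $n\ge2$. The reverse implication is immediate.

Hence, \emph{the DDM matrix of Brownian particles is a single exponential at almost every $q$ if and only if the microscope is linear.} This is a converse to the linear theory of \cite{Giavazzi}.

\subsection*{A single DIC movie is not exactly invariant at any wavevector}

We next show that, for every phase object, density and offset,
\begin{equation}\label{eq:S3}
S_3(\bq,0)>0\quad\text{for all }\bq,\text{ including }\bq=0.
\end{equation}
The argument resembles uniqueness proofs for the triple correlation \cite{Yellott}. Since $u$ is non-zero with compact support, $\tilde u$ and $\tilde p$ are bounded, analytic and not identically zero. If $S_3(\bq,0)=0$, then by \eqref{eq:gn}
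\[
c\,\tilde u(\bk_1)\tilde u(\bk_2)\tilde u(\bk_3)=-c^*\,\tilde p(\bk_1)\tilde p(\bk_2)\tilde p(\bk_3)\qquad\text{whenever }\bk_3=\bq-\bk_1-\bk_2 .
\]
Choose a product of small discs in $(\bk_1,\bk_2)$ on which none of the six factors vanishes, and let $\mathbf L=\nabla\log(\tilde u/\tilde p)$. Logarithmic differentiation in $\bk_2$ gives $\mathbf L(\bk_2)=\mathbf L(\bq-\bk_1-\bk_2)$. Varying $\bk_1$ shows that $\mathbf L$ is constant on a disc, say $\mathbf L=\mathbf a+i\mathbf b$ with $\mathbf a,\mathbf b$ real. By analyticity, there is a constant $c'\neq0$ such that
\[
\tilde u(\bk)=c'e^{(\mathbf a+i\mathbf b)\cdot\bk}\,\tilde p(\bk)\qquad\text{for all }\bk .
\]
Both transforms are bounded, so $|\tilde u\tilde p|\le\text{const}\cdot e^{-|\mathbf a\cdot\bk|}$.

Suppose $\mathbf a\ne0$. On any line parallel to $\mathbf a$, the product $\tilde u\tilde p$ is the one-dimensional Fourier transform of a continuous, compactly supported function. Exponential decay of the transform makes that function analytic, and therefore zero. Then $\tilde u\tilde p\equiv0$, which is impossible.

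So $\mathbf a=0$ and $u(\br)=c'u^*(\br+\mathbf b)$, and compact support forces $\mathbf b=0$. Then $u/u^*=-e^{ih}$ is constant wherever $u\neq0$. This is also impossible, because $h$ is continuous and takes all sufficiently small values of at least one sign. This proves \eqref{eq:S3}, so the DIC matrix is not a single exponential at any $q$.

The resulting error is unbounded. Define the apparent diffusion coefficient from the initial slope,
\[
D_{\rm app}(q)=\frac{\partial_\tau\DD(q,0^+)}{q^2A(q)}.
\]
Using $1-e^{-\gamma\tau}\le\gamma\tau$ in \eqref{eq:nu}, and then the continuity of $S$, we have for any fixed $\tau>0$
\[
\liminf_{q\to0}\,q^2D_{\rm app}(q)\ \ge\ \lim_{q\to0}\frac{\DD(q,\tau)}{\tau A(q)}=\frac{S(0,0)-S(0,\tau)}{\tau S(0,0)} .
\]
The right-hand side is positive, since $S_n(0,\tau)\le S_n(0,0)$ for every $n$, with strict inequality for $n=3$ by \eqref{eq:S3}. Hence, \emph{$D_{\rm app}(q)$ diverges at least as fast as $q^{-2}$ as $q\to0$.}

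\subsection*{A weighted average of the diffusion coefficient is invariant}

One exact invariance survives in a single movie. If $\phi$ is continuously differentiable, then at any density, phase strength and offset
\begin{equation}\label{eq:sum}
\int_0^\infty D_{\rm app}(q)\,A(q)\,q^3\,dq=D\int_0^\infty A(q)\,q^3\,dq .
\end{equation}
To see this, substitute \eqref{eq:Sn} and apply Plancherel's theorem. Up to a common constant, the two sides become
\[
D\sum_n\frac{\rho^n}{n!}\int\sum_i|\nabla_ig_n|^2\qquad\text{and}\qquad D\sum_n\frac{\rho^n}{n!}\int\Big|\sum_i\nabla_ig_n\Big|^2,
\]
where $\nabla_i$ acts on $\by_i$. Both are finite, since $\|\nabla_ig_n\|_2\le\frac{\Ie}{2}\|\nabla u\|_2\|u\|_2^{n-1}$. They differ only by the terms $\int\nabla_ig_n\cdot\nabla_jg_n$ with $i\ne j$. By \eqref{eq:gn}, each such term is a sum of products, in which the integral over $\by_i$ has the form $\int G(h)\nabla h\,d^2\by_i$ for a continuous function $G$. This integrand is the gradient of the compactly supported function $\int_0^hG$, so the integral vanishes and \eqref{eq:sum} follows.

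\section{Exploring anisotropy; Fitting invariance fails for advection-diffusion}\label{sec:aniso}

Anisotropy causes a second error, which is present even in the linear model. For a radially symmetric $\phi$, that model gives \cite{Ostler}
\[
S(\bq,\tau)=a(q)\left[1-\cos(\bq\cdot\bs)\right]f(\bq,\tau),
\]
with $a(q)$ proportional to $|\tilde\phi|^2$. Each direction with non-zero signal relaxes correctly, but the azimuthal average weights the directions unequally. Measure angles from the shear and put $\xi=q|\bs|$. Wherever $a(q)\neq0$,
\begin{equation}\label{eq:weight}
f_I(q,\tau)=\langle\omega_\xi\re f\rangle_\theta,\qquad\omega_\xi(\theta)=\frac{1-\cos(\xi\cos\theta)}{1-J_0(\xi)},
\end{equation}
where $J_n$ denotes the Bessel function of order $n$. Write $\bR=R(\cos\alpha,\sin\alpha)$, so that $\re f=\E\cos(qR\cos(\theta-\alpha))$. Inserting the Jacobi--Anger expansion
\[
\cos(x\cos\theta)=J_0(x)+2\sum_{n\ge1}(-1)^nJ_{2n}(x)\cos2n\theta
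\]
into both factors of \eqref{eq:weight} gives, for any motion and any shear,
\begin{equation}\label{eq:bessel}
f_I=\E J_0(qR)-\frac{2}{1-J_0(\xi)}\sum_{n\ge1}J_{2n}(\xi)\,\E\left[J_{2n}(qR)\cos2n\alpha\right].
\end{equation}
The first term is $\langle\re f\rangle_\theta$, so the series is the exact bias.

Rotating the shear by $\beta$ replaces $\alpha$ by $\alpha-\beta$, and turns the bias into an absolutely convergent Fourier series in $\beta$. It vanishes for all $\beta$ exactly when
\[
J_{2n}(\xi)\,\E\left[J_{2n}(qR)e^{2in\alpha}\right]=0\qquad\text{for all }n\ge1.
\]
The zeros of $J_{2n}$ are isolated and the expectations are continuous in $q$. On an interval of $q$, the condition therefore says that all these expectations vanish. Up to sign, they are the non-constant angular Fourier coefficients of $\re f$.

Hence, \emph{fitting invariance holds on an interval of $q$ for every orientation of the shear if and only if $\re f$ is isotropic on that interval.}

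\subsection*{The bias persists as the shear tends to zero}

The inequalities $\frac{y^2}{2}(1-\frac{y^2}{12})\le1-\cos y\le\frac{y^2}2$ show that $\omega_\xi\ge(1-\xi^2/12)\,2\cos^2\theta$. Both $\omega_\xi$ and $2\cos^2\theta$ have mean one, so $\langle|\omega_\xi-2\cos^2\theta|\rangle_\theta\le\xi^2/6$. Averaging $\re f$ against $2\cos^2\theta=1+\cos2\theta$, we find that for all motions and lags
\begin{equation}\label{eq:small}
\Big|f_I-\E\left[J_0(qR)-J_2(qR)\cos2\alpha\right]\Big|\le\frac{\xi^2}{6}.
\end{equation}
As $\xi\to0$, the largest possible bias is therefore $\max|J_2|\approx0.486$. It is attained by uniform flow along or across the shear.

For advection-diffusion with speed $v$, at a fixed angle $\alpha$ to the shear, the isotropic factor $e^{-Dq^2\tau}$ comes outside the average in \eqref{eq:weight}. With $\lambda=qv\tau$,
\begin{equation}\label{eq:adv}
f_I=e^{-Dq^2\tau}\left[J_0(\lambda)-J_2(\lambda)\cos2\alpha+\varepsilon\right],\qquad|\varepsilon|\le\xi^2/6 .
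\end{equation}
Section 5 of \cite{Ostler} arrives instead at $e^{-Dq^2\tau}J_0(\lambda)$. The exact expression derived there is correct, but a term $\frac14\xi^2J_2(\lambda)\cos2\alpha$ is then discarded as small. The amplitude that is kept, $1-J_0(\xi)\approx\frac14\xi^2$, is of the same order, so the discarded term survives normalisation. It is easily overlooked when diffusion dominates, because it is damped by $e^{-Dq^2\tau}$.

In the small shear limit, the bracket in \eqref{eq:adv} is $1-\frac14\lambda^2(1+\frac12\cos2\alpha)+O(\lambda^4)$. Matching $J_0(qv_{\rm app}\tau)$ to this initial decay gives
\[
v_{\rm app}=v\sqrt{1+\tfrac12\cos2\alpha},
\]
which ranges from $0.71v$ across the shear to $1.22v$ along it. Longer lags do not remove the error. Across the shear the bracket is $2J_1(\lambda)/\lambda$, whose first zero is at $3.83$ rather than $2.40$, so a speed read from this zero is 37\% too low.

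\section{Restoring fitting invariance for arbitrary motion}\label{sec:exact}

We now return to the full response \eqref{eq:dic} and remove both errors. Record $M$ movies at the offsets $\psi_l=\psi_0+2\pi l/M$, for $l=0,\dots,M-1$, taking $M=3$ for a phase object and $M=5$ in general. The movies must share the same sample statistics and illumination, but need not show the same configurations. From their means $\mu_{\psi_l}$ and covariances $C_{\psi_l}$, form
\begin{equation}\label{eq:harm}
\mu^{(1)}=\frac1M\sum_le^{i\psi_l}\mu_{\psi_l},\qquad C^{(2)}(\br,\tau)=\frac1M\sum_le^{2i\psi_l}C_{\psi_l}(\br,\tau).
\end{equation}
We show that, \emph{for every displacement law, shear, density and particle profile,}
\begin{equation}\label{eq:main}
\boxed{\;f(\bq,\tau)=\frac{\tilde Y(\bq,\tau)}{\tilde Y(\bq,0)},\qquad Y(\br,\tau)=\log\left(1+\frac{C^{(2)}(\br,\tau)}{\big(\mu^{(1)}\big)^2}\right),\;}
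\end{equation}
\emph{at every $\bq$ with $\tilde u(\bq)\tilde u(-\bq)\ne0$.} The logarithm is the branch that is continuous in $\br$ and tends to zero at infinity.

First, write \eqref{eq:dic} as
\[
I_\psi=\frac{\Ie}{2}W-\frac{\Ie}{4}\left(e^{-i\psi}Z+e^{i\psi}Z^*\right).
\]
The mean $\mu_\psi$ is a trigonometric polynomial in $\psi$ of degree one, and $C_\psi$ is one of degree two. For a phase object $W$ is constant, so $C_\psi$ contains only the harmonics $0$ and $\pm2$. The summands in \eqref{eq:harm} thus contain the frequencies $0,\dots,4$ in general, and only $0,1,2,4$ for a phase object. In each case zero is the only multiple of $M$. The sums therefore extract the coefficients of $e^{-i\psi}$ in $\mu_\psi$ and of $e^{-2i\psi}$ in $C_\psi$:
\begin{equation}\label{eq:coeff}
\mu^{(1)}=-\frac{\Ie}{4}m\neq0,\qquad C^{(2)}(\br,\tau)=\frac{\Ie^2}{16}\Big(\E\left[Z(\br,t+\tau)Z(0,t)\right]-m^2\Big).
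\end{equation}

Second, $Z(\br,t+\tau)Z(0,t)$ is a product over the pairs $(\br_j(t),\bR_j)$. We apply \eqref{eq:pgf} with
\[
\chi(\bx,\bR)=u(\br-\bx-\bR)+u(-\bx)+u(\br-\bx-\bR)\,u(-\bx),
\]
which is integrable because $u$ is bounded and integrable. Each of the first two terms contributes a factor $m$, so
\begin{equation}\label{eq:exp}
\E\left[Z(\br,t+\tau)Z(0,t)\right]=m^2e^{K(\br,\tau)},\qquad K(\br,\tau)=\rho\,\E\int u(\by+\br-\bR)\,u(\by)\,d^2\by .
\end{equation}
Combining \eqref{eq:coeff} and \eqref{eq:exp} gives $1+C^{(2)}/(\mu^{(1)})^2=e^K$.

Finally, $K$ is integrable, and by Fubini's theorem
\begin{equation}\label{eq:K}
\tilde K(\bq,\tau)=\rho\,\tilde u(\bq)\,\tilde u(-\bq)\,f(\bq,\tau).
\end{equation}
The right-hand side is also integrable, so $K$ is continuous and tends to zero at infinity. Two continuous logarithms of the same function on the plane differ by a constant, so $Y=K$. Dividing \eqref{eq:K} by its value at $\tau=0$, where $f=1$, proves \eqref{eq:main}.

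For a phase object, $\tilde u$ is analytic and not identically zero, so \eqref{eq:main} holds for almost every $\bq$ and determines $f$ everywhere by continuity. Hence, the movies determine the whole complex ISF, including the direction of any flow, without knowledge of $\Ie$, $\rho$, $\bs$ or the particle profile.

\subsection*{Two movies suffice for symmetric particles}

For a phase object with $\phi(-\br)=\phi(\br)$, the function $h$ is odd and $u(-\br)=u^*(\br)$. Then $\tilde u$ and $m$ are real. The prefactor in \eqref{eq:K} is real and even, so $K$ is real too. It follows that $\mu_\psi=\Ie/2+2\mu^{(1)}\cos\psi$, and that $C_\psi-2C^{(2)}\cos2\psi$ does not depend on $\psi$. Any two offsets with different values of $\cos2\psi$ are therefore enough. For example,
\begin{equation}\label{eq:two}
Y(\br,\tau)=\log\left(1+\frac{C_0(\br,\tau)-C_{\pi/2}(\br,\tau)}{(\mu_0-\mu_{\pi/2})^2}\right).
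\end{equation}
For weak phases, the leading term of \eqref{eq:two} is minus the covariance of $\delta$, so \eqref{eq:main} reduces to direction-resolved DDM in the linear model.

Equal spacing is not essential in the other cases either. By the Vandermonde determinant, the two coefficients \eqref{eq:coeff} are determined by any five offsets distinct modulo $2\pi$, or, for a phase object, by any three distinct modulo $\pi$. The offsets $0$, $\pm30^\circ$, $\pm60^\circ$ and $\pm90^\circ$ used during acquisition in \cite{Ostler} contain such sets.

\subsection*{Noise and non-uniform flow}

A constant camera offset cancels from \eqref{eq:harm}. Noise that has zero mean given the image, and is independent between pixels and frames, changes $C_\psi$ only at $(\br,\tau)=(0,0)$, where the noise-free value is fixed by continuity. This covers shot noise and read noise.

The logarithm is stable when $\Lambda$ is moderate. By the Cauchy--Schwarz inequality $|K|\le\Lambda$, so $|e^K|\ge e^{-\Lambda}$. Suppose the ratio in \eqref{eq:main} is measured with an error $\epsilon(\br)$, where $|\epsilon|\le e^{-\Lambda}/2$. Since $|\log(1+z)|\le2|z|$ for $|z|\le1/2$, the error in $Y$ is
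\[
\left|\log\left(1+\epsilon e^{-K}\right)\right|\le2e^{\Lambda}|\epsilon| .
\]

Cytoplasmic streaming varies in space, and the calculation extends to this case. Let the law of $\bR$ depend periodically on the starting point, in a way that preserves uniform density, as for diffusion in a periodic incompressible flow. Form the covariances separately for each pair of points $\br_0$ and $\br_0+\br$. Equation \eqref{eq:exp} still holds, with $\bR$ drawn from the law at the starting point $\br_0-\by$. Averaging $K$ over $\br_0$ in a period cell replaces this law by its cell average, for every $\by$. Hence, if the spatial average is taken after the logarithm, \eqref{eq:main} returns the spatially averaged ISF exactly.

\section{Discussion}

The standard DDM analysis of a DIC movie has two separate sources of error. The shear weights directions unequally, which biases anisotropic motion by an amount that does not vanish with the shear. The sinusoidal response couples wavevectors, which biases even Brownian motion. Equation \eqref{eq:main} removes both, and requires only that the recording be repeated at other settings of the compensator.

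These results address the questions left open in \cite{Ostler}. Equation \eqref{eq:bessel} gives the effect of the shear for every motion and every ratio of shear to displacement. For other microscopes, Equation \eqref{eq:Sn} shows that the halo and shade-off of phase contrast leave the direction-resolved ISF unchanged to the extent that they act linearly. For oocyte studies, the practical consequence is that a speed obtained from an azimuthally averaged DIC movie of directed flow depends on how the cell is oriented relative to the shear. When contrast is weak, normalising each direction before averaging corrects this. When it is strong, Equation \eqref{eq:main} does so.

Our results concern ensemble statistics in an unbounded field of view, and we have not tested them on simulated or experimental movies. For a phase object $|\mu^{(1)}|^2=\Ie^2e^{-\Lambda}/16$, so errors in the covariances can be amplified by a factor of order $e^{2\Lambda}$. We therefore expect the method to be most useful when $\Lambda$ is at most of order one.

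Two modelling assumptions remain. All our results treat the particles as independent and Poisson distributed. The recovery formula also requires a multiplicative field, which excludes the averaging over illumination directions that occurs when a wide condenser aperture is used on thick or unresolved objects. Equation \eqref{eq:Sn} covers such optics for in-plane motion, and Section \ref{sec:iso} shows that $Dq^2$ is then still the only possible point mass in the relaxation spectrum of Brownian particles. Finding a stable way to extract it would be a natural next step.

\end{document}
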